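\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Purely finite matricial fields via Euler characteristic]{Purely finite matricial fields via the Euler characteristic of a path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable group is \emph{MF} if its regular representation is a strong limit of approximate unitary representations of finite dimension. It is \emph{PMF} if true representations suffice, and \emph{PFF} if these can be taken with finite image. Gao, Kunnawalkam Elayavalli, Manzoor and Patchell proved that each of these properties passes from groups $G$ and $L$ to $G*_H(H\times L)$, provided that $H<G$ is separable, $L$ is residually finite, and one of $G,L$ is exact. We give a short elementary proof of this theorem. Toeplitz--Pimsner algebras and gauge-invariant uniqueness are replaced by one inequality for groups acting on trees, which holds because a finite path has one more vertex than it has edges.
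\end{abstract}

\maketitle

\section{Introduction}

\subsection{Matricial field}

Strong convergence is the approximation of operators by matrices in a way that respects the norm of every polynomial. Since Haagerup and Thorbj{\o}rnsen \cite{HT05} established it for free groups, it has become a basic tool in operator algebras, spectral theory and geometry; see the survey \cite{vH25}. We are concerned with three versions of it for groups, the first of which goes back to Blackadar and Kirchberg \cite{BK97}.

Let $G$ be a countable group. We write $\lambda_G$, or just $\lambda$, for its left regular representation, and $\tr$ for the normalized trace on matrices. Maps defined on $G$ are extended linearly to $\C[G]$. A \emph{model} for $G$ is a sequence of maps $u_n:G\to U(d_n)$ such that
\begin{enumerate}
\item[(M1)] $\|u_n(gh)-u_n(g)u_n(h)\|\to0$ for all $g,h\in G$;
\item[(M2)] $\tr u_n(g)\to0$ for all $g\neq e$;
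\item[(M3)] $\|u_n(x)\|\to\|\lambda_G(x)\|$ for all $x\in\C[G]$.
\end{enumerate}
The group is \emph{matricial field} (MF) if it has a model, \emph{purely matricial field} (PMF) if it has a model consisting of homomorphisms, and \emph{purely finite field} (PFF) if it has a model consisting of homomorphisms with finite image. Both norms in (M3) are $1$-Lipschitz for the $\ell^1$-norm of $x$. So the convergence is uniform over $x$ with a given finite support and bounded coefficients, and these definitions agree with those of \cite{GKMP26}.

Free groups are PFF by the work of Bordenave and Collins \cite{BC19}, and limit groups by that of Louder and Magee \cite{LM25}. Magee and Thomas \cite{MT23} showed that right-angled Artin groups are PMF. The theorem below brought all of these groups under one construction.

\subsection{Main results}

A subgroup is \emph{separable} if it is the intersection of a decreasing sequence of finite index subgroups. A group is \emph{exact} if its reduced $C^*$-algebra is exact. Our purpose is to give a simple proof of the following result of Gao, Kunnawalkam Elayavalli, Manzoor and Patchell.

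\begin{thm}[{\cite[Theorem 1.1]{GKMP26}}]\label{thm:main}
Let $G$ and $L$ be MF (resp., PMF, PFF) groups, at least one of which is exact. If $H<G$ is separable and $L$ is residually finite, then $G*_H(H\times L)$ is MF (resp., PMF, PFF).
\end{thm}

Among the consequences drawn in \cite{GKMP26} are a combination theorem for graph products and the PFF property for all virtually special groups, including the fundamental groups of closed hyperbolic $3$-manifolds. We obtain Theorem \ref{thm:main} as the case $P=G\times L$ of a more symmetric statement.

\begin{thm}\label{thm:sym}
Let $P$ be an MF (resp., PMF, PFF) group, let $C<P$ be separable, and let $A,B<P$ be subgroups containing $C$. Then $A*_CB$ is MF (resp., PMF, PFF).
\end{thm}

The case $A=B=P$ is the result on doubles in \cite[Corollary 1.2]{GKMP26}, and the general case is a subgroup of that one. Thus it is the proof that is new here, and not the statement.

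\subsection{Comments to the reader}

\subsection*{Comparison with earlier proofs}
The difficulty in Theorem \ref{thm:main} is an upper bound for reduced norms along a sequence of homomorphisms into simpler groups. In \cite{GKMP26} this is first proved for $L=\Z$. One embeds $C^*_r(\Z)$ in the algebra of a semicircular element, uses gauge-invariant uniqueness \cite{FMR03} to place the resulting reduced amalgamated free product inside a universal Toeplitz--Pimsner algebra, and verifies the Toeplitz relations in an ultraproduct. Gao and Kunnawalkam Elayavalli \cite{GK26} derive the bound from a general theorem on $C^*$-correspondences. That theorem again rests on gauge-invariant uniqueness, and they note that it does not simplify the original argument. A different line of work on strong convergence of free products, due to Pisier \cite{Pis16} and more recently Hayes \cite{Hay26}, rests on the Khintchine inequalities of Ricard and Xu \cite{RX06}.

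Our proof of the bound (Theorem \ref{thm:tree} and Lemma \ref{lem:key}) uses none of this. It involves only permutation representations, the Bass--Serre tree and the identity $\|a^*a\|=\|a\|^2$, and it treats all $L$ at once.

\subsection*{What is assumed}
Besides basic Bass--Serre theory and textbook facts on $C^*$-algebras, we use only the PFF property of the free group $\F_2$ \cite{BC19}, which is also the starting point of \cite{GKMP26}. This input is unavoidable, since it is the case $G=L=\Z$, $H=\{e\}$ of Theorem \ref{thm:main}. The routine permanence properties that we need are proved in Lemma \ref{lem:facts}.

\subsection*{Insights into Theorem \ref{thm:main}}
Following \cite{GKMP26}, we map $\Gamma=A*_CB$ to the product of $P$ with an amalgam of finite groups. Let $\pi$ be the regular representation of this product, viewed as a representation of $\Gamma$. Tensoring $\pi$ with the permutation representation on the vertices and edges of the tree of $\Gamma$ gives a multiple of $\lambda_\Gamma$, so the task is to recover $\pi$ from this tensor product. To each basis vector we attach a short path in the tree, in such a way that the paths to be compared always meet. Their intersection then has Euler characteristic $1$, and a signed count of its vertices and edges recovers $\pi$ exactly on a given finite set. The cost is a factor linear in the length of the paths, which disappears on taking high powers.

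Several of these ideas have a history. Removing a polynomial loss by taking powers is a standard use of inequalities of Haagerup type \cite{Haa79}; in the setting of strong convergence see \cite{Pis16, LM25, Hay26}. Our inequality is close in spirit to that of \cite{RX06}, where the loss is also linear in the length. Playing the vertices of a tree against its edges goes back to Julg and Valette \cite{JV84}, and factoring kernels through vectors supported on geodesics is familiar from the work of Bo\.zejko and Picardello \cite{BP93}. Our contribution is the identity \eqref{eq:identity} below, which compares the two representations directly.

\section{Proof of main result}

All groups are countable and all tensor products of $C^*$-algebras are minimal. Trees are simplicial and need not be locally finite. A \emph{cell} of a tree is a vertex or an unoriented edge, and $[v,w]$ is the geodesic between vertices $v$ and $w$. A \emph{morphism} of trees sends vertices to vertices and edges to edges, preserving incidence. We use two facts about trees: the three sides of a geodesic triangle share a vertex, and a nonempty intersection of two subtrees is a subtree.

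The whole argument rests on the following inequality.

\begin{thm}\label{thm:tree}
Let a group $\Gamma$ act on trees $T,T'$ and on a set $X$, so that the stabilizer of each cell of $T$ acts freely on $X$. Let $f:T\to T'$ be an equivariant morphism, and let $\beta$ be an equivariant map from $X$ to the vertices of $T'$. Fix a vertex $o$ of $T$ and a nonzero $x\in\C[\Gamma]$, and put
\[
Y=\bigcup_{\gamma\in\supp x}\big([o,\gamma o]\cup[o,\gamma^{-1}o]\big),
\qquad r=\max_{\gamma\in\supp x}\dist(o,\gamma o).
\]
If $f$ is injective on $Y$, then the permutation representation $\pi$ of $\Gamma$ on $\ell^2(X)$ satisfies
\[
\|\pi(x)\|\le(2r+1)\,\|\lambda_\Gamma(x)\|.
\]
\end{thm}

\begin{proof}
Write $o'=f(o)$, and for $y\in X$ let
\[
I(y)=Y\cap f^{-1}\big([o',\beta(y)]\big).
\]
Since $f$ maps $Y$ isomorphically onto a subtree of $T'$, $I(y)$ is a path in $Y$ starting at $o$. Its length is at most $r$, so it has at most $2r+1$ cells.

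Let $\gamma\in\supp x$ and $y\in X$. We claim that $I(\gamma y)$ meets $\gamma I(y)$. The sides of the triangle with corners $o'$, $\gamma o'$, $\gamma\beta(y)$ share a vertex. As $f$ maps $[o,\gamma o]$ onto $[o',\gamma o']$, this vertex is $f(v)$ for some $v\in[o,\gamma o]$. Now $v\in Y$ and $f(v)\in[o',\beta(\gamma y)]$, so $v\in I(\gamma y)$. Also $\gamma^{-1}v\in[\gamma^{-1}o,o]\subset Y$ and $f(\gamma^{-1}v)\in[o',\beta(y)]$, so $\gamma^{-1}v\in I(y)$. This proves the claim. The intersection is therefore a finite path, possibly a single vertex, and summing over its cells gives
\begin{equation}\label{eq:euler}
\sum_{c\,\in\, I(\gamma y)\cap\gamma I(y)}(-1)^{\dim c}=1.
\end{equation}

Let $\Sigma$ be the set of cells of $T$, and let $\rho$ be the permutation representation of $\Gamma$ on $\ell^2(X\times\Sigma)$. By hypothesis $\Gamma$ acts freely on $X\times\Sigma$, so $\rho$ is a multiple of $\lambda_\Gamma$. Define $V,W:\ell^2(X)\to\ell^2(X\times\Sigma)$ by
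\[
V\delta_y=\sum_{c\in I(y)}\delta_{(y,c)},\qquad
W\delta_y=\sum_{c\in I(y)}(-1)^{\dim c}\,\delta_{(y,c)}.
\]
Each of them sends the standard basis to orthogonal vectors of norm at most $\sqrt{2r+1}$, so $\|V\|,\|W\|\le\sqrt{2r+1}$. For $\gamma\in\supp x$, equation \eqref{eq:euler} gives
\[
W^*\rho(\gamma)V\delta_y=W^*\sum_{c\in\gamma I(y)}\delta_{(\gamma y,c)}=\delta_{\gamma y}.
\]
Hence
\begin{equation}\label{eq:identity}
\pi(x)=W^*\rho(x)V,
\end{equation}
and the inequality follows.
\end{proof}

We apply this to the Bass--Serre tree. Let $C<A,B<P$ be as in Theorem \ref{thm:sym}, and put $\Gamma=A*_CB$. Write $C=\bigcap_iP_i$ with $P_i<P$ decreasing and of finite index. Let $q_i:P\to Q_i$ be the quotient by the normal core of $P_i$. Then $Q_i$ is finite and $q_i^{-1}(q_i(C))\subset P_i$, so
\begin{equation}\label{eq:sep}
g\in P\setminus C\quad\Longrightarrow\quad q_i(g)\notin q_i(C)\text{ for all large }i.
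\end{equation}
Put $\Lambda_i=q_i(A)*_{q_i(C)}q_i(B)$. Let $\phi_i:\Gamma\to\Lambda_i$ be induced by $q_i$, let $\theta:\Gamma\to P$ be induced by the inclusions of $A$ and $B$, and set
\[
\psi_i=(\phi_i,\theta):\Gamma\to\Lambda_i\times P.
\]

\begin{lem}\label{lem:key}
The homomorphisms $\psi_i$ have the following properties.
\begin{enumerate}
\item[(a)] If $\gamma\neq e$, then $\psi_i(\gamma)\neq e$ for all large $i$.
\item[(b)] $\limsup_i\|\lambda(\psi_i(x))\|\le\|\lambda_\Gamma(x)\|$ for all $x\in\C[\Gamma]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be the Bass--Serre tree of $\Gamma$ \cite[Chapter I, \S4]{Ser80}. It has vertex set $\Gamma/A\sqcup\Gamma/B$ and edge set $\Gamma/C$, with $\gamma C$ joining $\gamma A$ to $\gamma B$. Let $o$ be the vertex $A$. Let $T_i$ be the tree of $\Lambda_i$, on which $\Gamma$ acts through $\phi_i$. Applying $\phi_i$ to cosets gives an equivariant morphism $f_i:T\to T_i$.

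Given a finite subtree $Y\subset T$, the map $f_i$ is injective on $Y$ for all large $i$. Indeed, two distinct adjacent edges have the form $\gamma C$ and $\gamma gC$, with $g$ in $A\setminus C$ or in $B\setminus C$. By \eqref{eq:sep} their images are distinct for large $i$. So for large $i$, $f_i$ sends each geodesic in $Y$ to a path without backtracking, and in a tree such a path never revisits a vertex.

For (a), if $\gamma o\neq o$ then $\phi_i(\gamma)f_i(o)=f_i(\gamma o)\neq f_i(o)$ for large $i$. If $\gamma o=o$, then $\gamma\in A$ and $\theta(\gamma)\neq e$.

For (b), let $\Gamma$ act on $X_i=\Lambda_i\times P$ by left multiplication through $\psi_i$. The associated representation is $\pi_i=\lambda\circ\psi_i$, and $\beta_i(s,p)=sf_i(o)$ is an equivariant map from $X_i$ to the vertices of $T_i$. Each cell stabilizer of $T$ is conjugate to $A$, $B$ or $C$. Thus $\theta$ is injective on it, and it acts freely on $X_i$.

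Fix $x\neq0$ and let $r=\max_{\gamma\in\supp x}\dist(o,\gamma o)$. For $m\ge1$, every element of the support of $(x^*x)^m$ moves $o$ by at most $2mr$. For fixed $m$ and all large $i$, Theorem \ref{thm:tree} applies to $(x^*x)^m$ and gives
\[
\|\pi_i(x)\|^{2m}=\|\pi_i((x^*x)^m)\|\le(4mr+1)\,\|\lambda_\Gamma(x)\|^{2m}.
\]
Therefore $\limsup_i\|\pi_i(x)\|\le(4mr+1)^{1/2m}\|\lambda_\Gamma(x)\|$. Now let $m\to\infty$.
\end{proof}

What remains is standard; compare \cite{HS10}, \cite[Lemma 7.1]{LM25} and \cite{GKMP26}. We give the proofs to keep the paper self-contained. Recall that a $C^*$-algebra $D$ is exact if $(M/J)\otimes D=(M\otimes D)/(J\otimes D)$ for every $C^*$-algebra $M$ and closed ideal $J$. Matrix algebras and reduced $C^*$-algebras of free groups are exact, and exactness passes to matrix amplifications and to $C^*$-subalgebras \cite{BO08}.

\begin{lem}\label{lem:facts}
\leavevmode
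\begin{enumerate}
\item Let $\Gamma$ be any group, and let $\psi_i:\Gamma\to\Delta_i$ be homomorphisms satisfying (a) and (b) of Lemma \ref{lem:key}. If every $\Delta_i$ is MF (resp., PMF, PFF), then so is $\Gamma$.
\item If $G_1$ and $G_2$ are MF (resp., PMF, PFF) and one of them is exact, then $G_1\times G_2$ is MF (resp., PMF, PFF).
\item Virtually free groups are PFF and exact.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with two remarks on models for a group $G$. First, given (M1) and (M2), it is enough to check
\begin{enumerate}
\item[(M3$'$)] $\limsup_n\|u_n(x)\|\le\|\lambda(x)\|$ for all $x\in\C[G]$.
\end{enumerate}
Indeed, (M1) makes $u_n$ asymptotically a unital $*$-homomorphism on $\C[G]$, so (M2) gives $\tr(u_n(z)^*u_n(z))\to\|z\|_2^2$ for $z\in\C[G]$. Hence $\|xz\|_2\le\liminf_n\|u_n(x)\|\,\|z\|_2$ for all $z$, which is the lower bound in (M3). Second, $G$ is countable and $\C[G]$ is separable in the $\ell^1$-norm. So it is enough to find, for each $\epsilon>0$ and each finite list of instances of (M1), (M2) and (M3$'$), one map of the required type that satisfies them up to $\epsilon$.

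(1) Given such a list, fix $i$ so large that $\psi_i$ kills none of the nontrivial group elements involved, and $\|\lambda(\psi_i(x))\|<\|\lambda(x)\|+\epsilon$ for each $x$ involved. If $(u_n)$ is a model for $\Delta_i$ of the required type, then $u_n\circ\psi_i$ works for large $n$.

(2) Let $(u_n)$ be a model for a group $G$, and let $D$ be an exact $C^*$-algebra. Then for finitely many $a_g\in D$,
\begin{equation}\label{eq:exact}
\limsup_n\Big\|\sum_gu_n(g)\otimes a_g\Big\|\le\Big\|\sum_g\lambda(g)\otimes a_g\Big\|.
\end{equation}
To see this, put $M=\prod_n\M_{d_n}(\C)$ and $J=\bigoplus_n\M_{d_n}(\C)$. The model defines a $*$-homomorphism $C^*_r(G)\to M/J$, and hence one from $C^*_r(G)\otimes D$ to $(M\otimes D)/(J\otimes D)$. The coordinate maps $M\otimes D\to\M_{d_n}(\C)\otimes D$ are contractive and tend to zero pointwise on $J\otimes D$. This gives \eqref{eq:exact}.

Now say $G_2$ is exact, and let $(u_n)$ and $(v_m)$ be models for $G_1$ and $G_2$. Apply \eqref{eq:exact} first to $(v_m)$ with $D=\M_{d_n}(\C)$, and then to $(u_n)$ with $D=C^*_r(G_2)$. For $x\in\C[G_1\times G_2]$ we get
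\[
\limsup_n\limsup_m\|(u_n\otimes v_m)(x)\|\le\limsup_n\|(u_n\otimes\lambda_{G_2})(x)\|\le\|\lambda(x)\|.
\]
Conditions (M1) and (M2) pass to tensor products, as do being a homomorphism and having finite image. So $u_n\otimes v_m$ works if we choose $n$ large and then $m$ large.

(3) Send the generators of $\F_2$ to independent uniformly random $n\times n$ permutation matrices, restricted to the orthogonal complement of the constant vectors. Bordenave and Collins \cite{BC19} proved that for each $x\in\C[\F_2]$ the norm of the image of $x$ converges in probability to $\|\lambda(x)\|$. A diagonal argument gives representations $u_n$ with finite image satisfying (M3). Every pointwise limit point of $\tr\circ u_n$ then extends to a tracial state on $C^*_r(\F_2)$. This algebra has only one tracial state \cite{Pow75}, so (M2) holds. Thus $\F_2$ is PFF. By restriction, so is every countable free group.

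Let $\F<\Lambda$ be a free subgroup of finite index, with left coset representatives $t_1,\dots,t_k$. Define a $*$-homomorphism $\Theta:\C[\Lambda]\to\M_k(\C)\otimes\C[\F]$ by letting the $(a,b)$ entry of $\Theta(g)$ be $t_a^{-1}gt_b$ if this lies in $\F$, and $0$ otherwise. The unitary $\delta_b\otimes\delta_h\mapsto\delta_{t_bh}$ identifies $(\mathrm{id}\otimes\lambda_\F)\circ\Theta$ with $\lambda_\Lambda$. So $C^*_r(\Lambda)$ embeds in $\M_k(C^*_r(\F))$ and is exact.

Take a model $(u_n)$ for $\F$ consisting of homomorphisms with finite image. The induced representations $(\mathrm{id}\otimes u_n)\circ\Theta$ satisfy (M3$'$), by \eqref{eq:exact} with $D=\M_k(\C)$. They satisfy (M2), because $t_a^{-1}gt_a\neq e$ when $g\neq e$. Their images are finite, since they consist of block monomial matrices with nonzero blocks in $u_n(\F)$.
\end{proof}

We can now assemble the proofs.

\begin{proof}[Proof of Theorem \ref{thm:sym}]
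The natural homomorphism $\Lambda_i\to Q_i$ is injective on both factors of the amalgam. Its kernel therefore has finite index and acts freely, without inversions, on the tree $T_i$. Such a group is free \cite[Chapter I, \S3.3]{Ser80}, so $\Lambda_i$ is virtually free. By parts (3) and (2) of Lemma \ref{lem:facts}, $\Lambda_i\times P$ is MF (resp., PMF, PFF). By Lemma \ref{lem:key} and part (1), so is $A*_CB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $P=G\times L$ is MF (resp., PMF, PFF) by Lemma \ref{lem:facts}(2). Choose decreasing sequences of finite index subgroups $H_i<G$ and $L_i<L$ with $\bigcap_iH_i=H$ and $\bigcap_iL_i=\{e\}$. Then $C=H\times\{e\}=\bigcap_i(H_i\times L_i)$ is separable in $P$. Apply Theorem \ref{thm:sym} with $A=G\times\{e\}$ and $B=H\times L$.
\end{proof}

\end{document}
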